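\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\fin}{fin}
\newcommand{\qee}{\hfill$\Diamond$}

\title{Recoding finite Lie conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Ado's theorem for Lie conformal algebras: a finite Lie conformal algebra has a finite faithful module if and only if it is torsion-free. The same holds for conformal superalgebras, and for Lie pseudoalgebras over the enveloping algebra of any finite-dimensional Lie algebra. The proof borrows from symbolic dynamics the idea of recoding a local bracket into a pointwise one, and it uses no classification results.

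Some brackets cannot be made pointwise. Over an algebraically closed field of characteristic zero we determine which ones, and we show that all of them can be made first-order. In particular, every finite torsion-free Lie conformal algebra embeds in a finite direct sum of copies of $\Vir \ltimes \Cur \gl_n$.
\end{abstract}

\section{Introduction}

A Lie bracket given by a local rule can sometimes be turned into a pointwise bracket by a change of coordinates. Salo and T\"orm\"a \cite{SaTo19} proved this for Lie algebraic subshifts whose homoclinic points are dense and generated by finitely many orbits, in analogy with a theorem of Kitchens on group shifts \cite{Ki87}. Their argument has two steps. First, a recoding exists exactly when iterated brackets carry information only a bounded distance. Second, the Jacobi identity allows one to reorder a long bracket, so that only finitely many generators need to be controlled.

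If translations are replaced by derivatives, one arrives at the \emph{Lie conformal algebras} of Kac \cite{Ka98}, which describe the singular part of the operator product expansion in a vertex algebra. Such an algebra is a $\C[\partial]$-module with a bracket given by a bidifferential operator, and it is called \emph{finite} if the module is finitely generated. In several variables one obtains the \emph{Lie pseudoalgebras} of Bakalov, D'Andrea and Kac \cite{BDK01}, where $\C[\partial]$ becomes the enveloping algebra $U(\fd)$ of a finite-dimensional Lie algebra. The pointwise brackets are those of the \emph{current algebras} $\Cur \fa$, where $\fa$ is a finite-dimensional Lie algebra.

Much of classical Lie theory survives in this setting. The finite semisimple algebras are classified, and the theorems of Lie and Engel hold \cite{DK98,BDK01}. Levi's theorem fails \cite{BKV99}. The \emph{conformal Ado problem} asks whether every finite torsion-free Lie conformal algebra has a finite faithful module; see \cite{Ko11,Ko16,KKP21}. Torsion has to be excluded, because it acts as zero on every module. A weaker form of the problem, studied by Roitman \cite{Ro05}, asks only for an embedding in an associative conformal algebra.

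Roitman obtained such an embedding for nilpotent algebras. Kolesnikov constructed finite faithful modules for solvable algebras \cite{Ko11}, and later for all algebras whose solvable radical splits off \cite{Ko16}. Kolesnikov, Kozlov and Panasenko \cite{KKP21} did so for the quadratic conformal superalgebras that come from special Gelfand--Dorfman superalgebras. To our knowledge, both forms of the problem have remained open in general. In this paper, we solve them by recoding.

\begin{theorem*}
Let $\fd$ be a finite-dimensional Lie algebra over a field of characteristic other than $2$. Every finite torsion-free Lie pseudoalgebra over $U(\fd)$ has a finite faithful module. In characteristic zero, the same is true for superalgebras.
\end{theorem*}

As in the classical theorem, the difficulty lies in the center, which the adjoint module does not see. We show that an element whose iterated brackets have unbounded differential order produces a nonzero ideal that misses the center. If there is no such ideal, the two steps of \cite{SaTo19} can be carried out. The algebra then embeds in a current algebra, and the classical theorem of Ado applies.

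The Virasoro conformal algebra $\Vir$, and more generally the pseudoalgebra $W(\fd)$ of vector fields, cannot be recoded to be pointwise. Our second result says that vector fields and currents together account for everything.

\begin{theorem*}
Over an algebraically closed field of characteristic zero, every finite torsion-free Lie pseudoalgebra over $U(\fd)$ embeds in a finite direct sum of copies of $W(\fd) \ltimes \Cur \gl_n$, for some $n$.
\end{theorem*}

Thus the faithful module can be chosen free, with an action by first-order differential operators. For semisimple algebras this embedding follows from the classification in \cite{BDK01}, and our proof uses that case. We deduce in Section~\ref{sec:Failure} that a pointwise recoding exists exactly when there is no nonzero homomorphism to $W(\fd)$.

\section{Preliminaries}

\subsection{Pseudoalgebras}

Fix a field $K$ of characteristic other than $2$ and a Lie algebra $\fd$ of finite dimension $N$ over $K$. Let $H = U(\fd)$, with coproduct $\Delta$, and let $H_n$ be the space of elements of degree at most $n$. Then $\dim H_n = \binom{n+N}{N}$ and $\deg(hh') = \deg h + \deg h'$.

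The ring $H$ is a Noetherian domain, so it satisfies the Ore conditions. Hence a \emph{finite} (that is, finitely generated) $H$-module has a rank, and if it is torsion-free then it embeds in some $H^r$. A submodule is \emph{saturated} if the quotient by it is torsion-free. The \emph{saturation} of a submodule is the smallest saturated submodule containing it.

We follow \cite{BDK01}. View $H \otimes H$ as a right $H$-module through $\Delta$. It is free on the elements $h_i \otimes 1$, where $(h_i)$ is a basis of $H$. A \emph{Lie pseudoalgebra} is a left $H$-module $L$ with an $(H \otimes H)$-linear map
\[ L \otimes L \to (H \otimes H) \otimes_H L, \qquad a \otimes b \mapsto [a * b] = \sum_i (h_i \otimes 1) \otimes_H c_i, \]
that satisfies
\[ [b * a] = -(12)[a * b], \qquad [[a*b]*c] = [a*[b*c]] - (12)[b*[a*c]]. \]
Here $(12)$ swaps the first two copies of $H$. Double brackets take values in $H^{\otimes 3} \otimes_H L$, and are formed by applying $\Delta$ in the position of the inner bracket. For $H = \C[\partial]$ this is a Lie conformal algebra, with $[a_\lambda b] = \sum_i h_i(-\lambda) c_i$.

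An \emph{$L$-module} is an $H$-module $M$ with an $(H \otimes H)$-linear map $L \otimes M \to (H \otimes H) \otimes_H M$ that satisfies the analogue of the second identity. It is \emph{faithful} if $a * M = 0$ implies $a = 0$.

For $A, B \subset L$, let $[A,B]$ be the $H$-span of the coefficients $c_i$ of all $[a*b]$ with $a \in A$ and $b \in B$. An \emph{ideal} is a submodule $J$ with $[L,J] \subset J$. If $A$, $B$ and $P$ are ideals, then by the Jacobi identity so are $[A,B]$ and
\[ (P : B) = \{ a \in L \;|\; [a, B] \subset P \}. \]
The latter is saturated, because $h \otimes 1$ acts injectively on $(H \otimes H) \otimes_H M$ for every $h \neq 0$ and every $M$. The \emph{center} is $Z = (0 : L)$, the kernel of the adjoint module.

Let $\fa$ be a finite-dimensional Lie algebra, and let $p : \fd \oplus \fa \to \fd$ be the projection. We write $W(\fd) \ltimes \Cur \fa$ for the free module $H \otimes (\fd \oplus \fa)$ with the bracket
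\begin{equation}
\label{eq:FirstOrder}
[u * v] = (1 \otimes 1) \otimes_H [u,v] - (1 \otimes pu) \otimes_H v + (pv \otimes 1) \otimes_H u
\end{equation}
for $u, v \in \fd \oplus \fa$. It has the subalgebra $W(\fd) = H \otimes \fd$ and the ideal $\Cur \fa = H \otimes \fa$. When $N = 1$, we have $W(\fd) \cong \Vir$. If $V$ is a faithful $\fa$-module, then $H \otimes V$ is a faithful $\Cur \fa$-module.

\subsection{Coordinates and recodings}

From now on, $L$ is a finite torsion-free Lie pseudoalgebra. The role of the functions that read a configuration near one cell is played by the \emph{coordinates}
\[ C = \mathrm{Hom}_H(L, H). \]
We make $C$ a left $H$-module by $(\partial \phi)(a) = -\phi(a) \partial$ for $\partial \in \fd$. It is finite and torsion-free, and has the same rank as $L$. We write $J^\perp \subset C$ and $D^\perp \subset L$ for the annihilators of $J \subset L$ and $D \subset C$. By linear algebra over the skew field of fractions of $H$, the annihilator of a submodule is saturated and has the complementary rank, and the double annihilator is the saturation.

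Since $L$ is finitely presented, $C \otimes C$ is the space of $(H \otimes H)$-linear maps $L \otimes L \to H \otimes H$. We may therefore define $\delta : C \to C \otimes C$ by
\[ (\delta \phi)(a \otimes b) = \sum_i (h_i \otimes 1) \Delta(\phi(c_i)). \]
The right-hand side vanishes if and only if every $\phi(c_i)$ does. Applying $\phi$ to the two axioms shows that $C$ is a Lie coalgebra, and $\delta$ is $H$-linear for the diagonal action on $C \otimes C$. This duality is from \cite{BDK01}.

Thus the full dual space $\fl = C^*$ is a Lie algebra under $[x,y](\phi) = (x \otimes y)(\delta \phi)$, and $\fd$ acts on it by the derivations $[\partial, x](\phi) = -x(\partial \phi)$. One should think of $\fl$ as the space of configurations. The Lie algebra
\[ \fg = \fd \ltimes \fl \]
acts on $C$, with $x \phi = -(x \otimes \id)(\delta \phi)$ for $x \in \fl$. The map $\delta$ is $\fg$-equivariant, and $\fg \phi$ is finite-dimensional for every $\phi$. By skew-symmetry, the $\fl$-submodules of $C$ are exactly the subcoalgebras.

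The annihilator of an ideal is a $\fg$-submodule of $C$, and the annihilator of a $\fg$-submodule is an ideal. In particular, the saturation of an ideal is an ideal. Call $L$ \emph{uniform} if any two nonzero ideals have nonzero intersection.

\begin{lemma}
\label{lem:Uniform}
The algebra $L$ embeds in a finite direct sum of uniform torsion-free quotients of $L$.
\end{lemma}

\begin{proof}
If two nonzero ideals have zero intersection, then so do their saturations $A$ and $B$. Then $L$ embeds in $L/A \oplus L/B$, and we use induction on the rank.
\end{proof}

A linear map $\theta$ from $\fl$ to a space with a finite basis $(e_j)$ is \emph{continuous} if $\theta(x) = \sum_j x(\phi_j) e_j$ for some $\phi_j \in C$. Equivalently, $\theta(x)$ depends only on the values of $x$ on finitely many coordinates. An \emph{anchor} is a continuous linear map $\sigma : \fl \to \fd$ whose graph
\[ \fg_\sigma = \{ x + \sigma x \;|\; x \in \fl \} \]
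is a subalgebra of $\fg$. Note that $\fg = \fd \oplus \fg_\sigma$ as a vector space, and that $0$ is an anchor with $\fg_0 = \fl$. The next lemma describes all recodings. It is a form of the realization theorem for transitive Lie algebras \cite{GS64,Bl69}.

\begin{lemma}
\label{lem:Recoding}
Let $(e_j)$ be a basis of $\fd \oplus \fa$, let $\phi_j \in C$, and put
\[ f(a) = \sum_j \phi_j(a) \otimes e_j, \qquad \theta(x) = \sum_j x(\phi_j) e_j, \qquad \sigma = p \theta. \]
Then $f : L \to W(\fd) \ltimes \Cur \fa$ is a homomorphism if and only if $\sigma$ is an anchor and $x + \sigma x \mapsto \theta(x)$ is a Lie algebra homomorphism $\fg_\sigma \to \fd \oplus \fa$. In this case the span $V_f$ of the $\phi_j$ is $\fg_\sigma$-stable, and $\ker f = V_f^\perp$.
\end{lemma}

Every $H$-linear map $f$ has this form. For a homomorphism, we call $\sigma$ the \emph{anchor of $f$}.

\begin{proof}
Regard $\mu \in (\fd \oplus \fa)^*$ as a coordinate on the target. Let $(\partial_i)$ be a basis of $\fd$, and write $pu = \sum_i \xi_i(u) \partial_i$. By~\eqref{eq:FirstOrder},
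\[ \delta \mu = \delta_0 \mu + \sum_i (\xi_i \otimes \partial_i \mu - \partial_i \mu \otimes \xi_i), \]
where $\delta_0$ is dual to the bracket of $\fd \oplus \fa$. The map $f$ is a homomorphism if and only if $\delta(\mu \circ f)$ is the pullback of $\delta \mu$ for every $\mu$. Evaluated at $x \otimes y \in \fl \otimes \fl$, this condition reads
\begin{equation}
\label{eq:MC}
\theta([x,y] + [\sigma x, y] + [x, \sigma y]) = [\theta x, \theta y].
\end{equation}
The argument of $\theta$ is the $\fl$-component of $[x + \sigma x, y + \sigma y]$, whose $\fd$-component is $[\sigma x, \sigma y]$. This proves the equivalence.

For fixed $x$, equation~\eqref{eq:MC} shows that $\theta([x + \sigma x, y]) = [\theta x, \theta y] - \theta([x, p \theta y])$ is a linear function of $\theta y$. Hence $x + \sigma x$ preserves $V_f$. The formula for the kernel is immediate.
\end{proof}

\subsection{Locally finite modules}

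For a module $M$ over a Lie algebra $\fh$, let $\fin_\fh(M)$ be the sum of its finite-dimensional submodules. We say $M$ is \emph{locally finite} if $\fin_\fh(M) = M$. For a single operator $x$ we take $\fh = Kx$.

A coordinate $\phi$ lies in $\fin_\fl(C)$ if and only if the coordinates $x_1 \cdots x_k \phi$, for $k \geq 0$ and $x_i \in \fl$, have bounded degree on a fixed finite generating set of $L$. The following is thus our version of the bounded radius criterion in \cite{SaTo19}.

\begin{lemma}
\label{lem:Criterion}
The algebra $L$ embeds in a current algebra if and only if $\fin_\fl(C)^\perp = 0$.
\end{lemma}

\begin{proof}
An embedding $f$ in a current algebra has anchor $0$, so $V_f \subset \fin_\fl(C)$ and $V_f^\perp = 0$. Conversely, suppose $\fin_\fl(C)^\perp = 0$. Choose a finite-dimensional subcoalgebra $V$ such that $V^\perp$ has minimal rank. Since annihilators are saturated, enlarging $V$ does not change $V^\perp$, so $V^\perp = 0$. Restriction to $V$ is a continuous homomorphism $\fl \to V^*$, and Lemma~\ref{lem:Recoding} gives an embedding $L \to \Cur V^*$.
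\end{proof}

The reordering step of \cite{SaTo19} becomes an application of the Poincar\'e--Birkhoff--Witt theorem. For Lie coalgebras, which need not be locally finite \cite{Mi80,KUZ22}, a criterion of this kind is due to Slinko \cite{Sl95}.

\begin{lemma}
\label{lem:Reorder}
Let $M$ be an $\fh$-module, and let $V \subset M$ be a finite-dimensional subspace stable under a subalgebra $\fh'$. Suppose that $x_1, \ldots, x_m$ span $\fh$ modulo $\fh'$ and that each $x_i$ is locally finite on $M$. Then $V \subset \fin_\fh(M)$.

In particular, suppose that $\fh v$ is finite-dimensional for all $v \in M$. If a submodule $M'$ and the quotient $M/M'$ are locally finite, then so is $M$.
\end{lemma}

\begin{proof}
Any word in $\fh$ is a combination of words in which the $x_i$ appear in order and all letters from $\fh'$ are on the right. Hence $U(\fh) V = K[x_1] \cdots K[x_m] V$, which is finite-dimensional.

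For the second claim, local finiteness of a single operator passes to extensions. Apply the first claim with $V = Kv$ and with $\fh'$ the annihilator of $v$.
\end{proof}

\begin{lemma}
\label{lem:Legs}
For $\fh$-modules $M_1$ and $M_2$, we have $\fin_\fh(M_1 \otimes M_2) = \fin_\fh(M_1) \otimes \fin_\fh(M_2)$.
\end{lemma}

\begin{proof}
Let $E$ be a finite-dimensional submodule of $M_1 \otimes M_2$, and let $V$ be the smallest subspace with $E \subset V \otimes M_2$. It is finite-dimensional. For $x \in \fh$ and $e \in E$ we have $(x \otimes 1) e = x e - (1 \otimes x) e \in V \otimes M_2$, so $xV \subset V$. The second factor is symmetric, and the reverse inclusion is clear.
\end{proof}

\section{Finite Lie pseudoalgebras}

\subsection{Pointwise brackets and Ado's theorem}

Choose a finite-dimensional subspace $F_0$ that generates $C$ over $H$, and put $F_n = H_n F_0$. Choose $c \geq 1$ with $\delta F_0 \subset F_c \otimes F_c$. By $H$-linearity,
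\begin{equation}
\label{eq:Radius}
\delta F_n \subset \sum_{i + j = n} F_{i+c} \otimes F_{j+c}.
\end{equation}
Hence $x F_n \subset F_{n+c}$ for every $x \in \fl$, and $x F_n \subset F_n$ if $x$ vanishes on $F_{2c}$.

\begin{lemma}
\label{lem:OneElement}
Let $x \in \fl$ and $C_x = \fin_{Kx}(C)$. Then $C_x$ is a $\fg$-submodule of $C$, and the ideal $C_x^\perp$ has zero intersection with the center $Z$.
\end{lemma}

\begin{proof}
Since $\delta$ is equivariant, Lemma~\ref{lem:Legs} gives $\delta C_x \subset C_x \otimes C_x$. So $C_x$ is stable under all of $\fl$. By the definition of $C_x$, the quotient $\bar C = C / C_x$ is torsion-free over $K[x]$.

Let $\partial \in \fd$. For $\phi \in C_x$ we have $x \partial \phi - \partial x \phi = [x, \partial] \phi \in C_x$, because $[x, \partial] \in \fl$. Thus $\partial$ induces a $K[x]$-linear map from the torsion module $C_x$ to the torsion-free module $\bar C$. This map is zero, so $C_x$ is a $\fg$-submodule.

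Suppose now that $0 \neq z \in C_x^\perp \cap Z$, and define $\epsilon : \bar C \to H$ by $\epsilon(\phi) = \phi(z)$. Since $z$ is central, $\delta C \subset C \otimes z^\perp$. Therefore $\epsilon(x \bar C) = 0$. Let $\bar F_n$ be the image of $F_n$ in $\bar C$. Then $x$ maps $\bar F_n$ injectively into $\bar F_{n+c} \cap \ker \epsilon$.

On the other hand, some $\phi \in F_0$ has $\phi(z) \neq 0$, and $\epsilon(\bar F_{n+c})$ contains $\phi(z) H_n$. We obtain
\[ \dim \bar F_{n+c} \geq \dim \bar F_n + \dim H_n \]
for all $n$. It follows that $\dim \bar F_n$ grows at least like a positive multiple of $n^{N+1}$. This contradicts $\dim F_n \leq \dim F_0 \cdot \dim H_n = O(n^N)$.
\end{proof}

\begin{theorem}
\label{thm:Current}
If every nonzero ideal of $L$ has nonzero intersection with the center, then $L$ embeds in $\Cur \fa$ for some finite-dimensional Lie algebra $\fa$.
\end{theorem}

\begin{proof}
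Let $\fh'$ be the subalgebra of those $x \in \fl$ that preserve every $F_n$. By~\eqref{eq:Radius} it has finite codimension, so we can choose $x_1, \ldots, x_m$ that span $\fl$ modulo $\fh'$.

By Lemma~\ref{lem:OneElement} and the assumption, $C_{x_i}^\perp = 0$ for each $i$. So each $C_{x_i}$ has full rank in $C$, and the same is true of the $\fg$-submodule $D = \bigcap_i C_{x_i}$. In other words, $D^\perp = 0$.

Each $x_i$ is locally finite on $D$, and $D$ is the union of the finite-dimensional $\fh'$-stable subspaces $D \cap F_n$. Lemma~\ref{lem:Reorder} gives $D \subset \fin_\fl(C)$, and Lemma~\ref{lem:Criterion} applies.
\end{proof}

\begin{theorem}
\label{thm:Ado}
Every finite torsion-free Lie pseudoalgebra over $H$ has a finite faithful module. If $K$ has characteristic zero, the same is true for superalgebras.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Uniform} we may assume that $L$ is uniform, since we can take the direct sum of faithful modules for the quotients. If $Z = 0$, the adjoint module is faithful. If $Z \neq 0$, then $Z$ meets every nonzero ideal, and $L$ embeds in some $\Cur \fa$ by Theorem~\ref{thm:Current}. By the Ado--Iwasawa theorem \cite[Chapter~VI]{Ja62}, $\fa$ has a finite-dimensional faithful module $V$. Then $H \otimes V$ is a finite faithful $L$-module.

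In the super case, $L$ is $\Z/2$-graded, $H$ is even, and the axioms carry the usual signs. Then $\fl$ is a Lie superalgebra, and we take all ideals and subspaces to be graded. Lemma~\ref{lem:OneElement} holds for even $x$ with the same proof. In Lemma~\ref{lem:Reorder} we choose the $x_i$ homogeneous. An odd $x_i$ occurs at most once in an ordered monomial, so only the even $x_i$ need to be locally finite. Accordingly, in the proof of Theorem~\ref{thm:Current} we intersect the $C_{x_i}$ over the even $x_i$ only. Finally, a finite-dimensional Lie superalgebra in characteristic zero has a finite-dimensional faithful module \cite{Ka77}.
\end{proof}

A finite faithful module $M$ embeds $L$ in the associative pseudoalgebra $\mathrm{Cend}\, M$ with its commutator bracket \cite{BDK01}. So Theorem~\ref{thm:Ado} also answers the weaker form of the problem.

\begin{example}
The rank may grow in the recoding, just as the alphabet does for subshifts. Let $L$ be free on $a, b, z$, where $z$ is central, $[a*a] = [b*b] = 0$, and
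\[ [a * b] = \sum_{i=1}^m (s_i \otimes t_i) \otimes_H z \]
for arbitrary $s_i, t_i \in H$. Let $\fa$ have the basis $u_0, \ldots, u_m, v_0, \ldots, v_m, w$, where $[u_i, v_i] = w$ for $i \geq 1$ and all other pairs commute. Then
\[ a \mapsto 1 \otimes u_0 + \sum_{i=1}^m s_i \otimes u_i, \qquad b \mapsto 1 \otimes v_0 + \sum_{i=1}^m t_i \otimes v_i, \qquad z \mapsto 1 \otimes w \]
embeds $L$ in $\Cur \fa$. The derivatives that the bracket reads have become new coordinates. \qee
\end{example}

\subsection{First-order brackets}

In this section, $K$ is algebraically closed of characteristic zero. We use the classification of finite semisimple Lie pseudoalgebras only through the following consequence.

\begin{theorem}[{\cite[Sections~8 and~13]{BDK01}}]
\label{thm:BDK}
A finite Lie pseudoalgebra over $H$ without nonzero abelian ideals embeds in a finite direct sum of algebras of the form $W(\fd) \ltimes \Cur \fa$.
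\end{theorem}

The plan is to repeat the recoding with $\fg_\sigma$ in place of $\fl$, for a suitable anchor $\sigma$. Call a $\fg$-module $M$ \emph{admissible} if it is finite and torsion-free over $H$, and $\fg v$ is finite-dimensional for every $v \in M$. We abbreviate $M_\sigma = \fin_{\fg_\sigma}(M)$.

\begin{lemma}
\label{lem:Degree}
Let $M$ be admissible and let $\sigma$ be an anchor. Then $M_\sigma$ is a saturated $\fg$-submodule. If $\tau \neq \sigma$ is another anchor, then $M_\sigma \cap M_\tau = 0$.
\end{lemma}

\begin{proof}
From $\fg = \fd \oplus \fg_\sigma$ and induction on $n$, we have in $U(\fg)$
\begin{equation}
\label{eq:Commute}
g h - h g \in H_n + H_{n-1} \fg_\sigma \qquad (g \in \fg_\sigma, \; h \in H_n).
\end{equation}
So if $V \subset M$ is $\fg_\sigma$-stable, then so is $H_n V$. Hence $M_\sigma$ is a $\fg$-submodule. As $H$ is Noetherian, $M_\sigma = HV$ for a finite-dimensional $\fg_\sigma$-stable $V$. Let $M'$ be the saturation of $M_\sigma$ as an $H$-submodule.

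By a \emph{degree} on an $H$-module we mean a function $d$ to $\Z \cup \{-\infty\}$ with $d(v + w) \leq \max(d(v), d(w))$ and $d(hv) = \deg h + d(v)$. The maximal degree of the entries is a degree on $H^r$. We claim that for a degree on an admissible module, and for $h \neq 0$,
\begin{equation}
\label{eq:Divide}
d(g h v) \leq d(h v) \text{ for all } g \in \fg_\sigma \quad \Longrightarrow \quad d(g v) \leq d(v) \text{ for all } g \in \fg_\sigma.
\end{equation}
Since $\fg_\sigma v$ is finite-dimensional, some $g \in \fg_\sigma$ maximizes $d(gv)$. Suppose $d(gv) > d(v)$. By~\eqref{eq:Commute}, both terms on the right of $h g v = g h v - (gh - hg) v$ have degree less than $\deg h + d(gv)$. This is a contradiction, and the claim follows.

First, embed $M/M'$ in some $H^r$ and pull its degree back to $M$. For $v \in M'$, choose $h \neq 0$ with $hv \in M_\sigma$. Then $d(ghv) = -\infty$ for all $g \in \fg_\sigma$, so~\eqref{eq:Divide} gives $\fg_\sigma v \subset M'$. Thus $M'$ is an admissible $\fg$-module.

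Second, define on $M'$
\[ d(v) = \inf \{ n \in \Z \;|\; h v \in H_{n + \deg h} V \text{ for some } h \neq 0 \}. \]
This is a degree, because any two nonzero elements of $H$ have a nonzero common left multiple. If $d'$ is the degree given by an embedding of $M$ in a free module, then $d'(v) \leq d(v) + \max d'(V)$. Therefore $d$ is finite on nonzero vectors, and the subspaces $\{ v \;|\; d(v) \leq n \}$ are finite-dimensional.

If $h$ attains the infimum for $v$, then $ghv \in H_{d(v) + \deg h} V$ for all $g \in \fg_\sigma$, so $d(ghv) \leq d(hv)$. By~\eqref{eq:Divide}, $\fg_\sigma$ does not increase $d$. Hence $M' = M_\sigma$.

Finally, choose $x \in \fl$ such that $\partial = \tau x - \sigma x$ is nonzero. Then $x + \tau x = (x + \sigma x) + \partial$ raises the degree $d$ of every nonzero vector of $M_\sigma$ by exactly one. So no such vector lies in $M_\tau$.
\end{proof}

Let $J' \subset J$ be ideals of $L$. The $\fg$-module $J'^\perp / J^\perp$ is admissible, and we say that $J/J'$ has \emph{type $\sigma$} if this module is locally finite over $\fg_\sigma$. For an ideal $J$, the type refers to $J/0$.

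By Lemma~\ref{lem:Reorder}, if $J'' \subset J' \subset J$, then $J/J''$ has type $\sigma$ if and only if both $J/J'$ and $J'/J''$ do. A sum of two ideals of type $\sigma$ has type $\sigma$, because $C/(A+B)^\perp$ embeds in $C/A^\perp \oplus C/B^\perp$. The next lemma says that types spread along nonzero brackets.

\begin{lemma}
\label{lem:Spread}
Let $A$, $P$ and $B' \subset B$ be saturated ideals with $[A, B'] \subset P$. If $B/B'$ has type $\sigma$, then so do
\[ ([A,B] + P)/P \qquad \text{and} \qquad A / (A \cap (P : B)). \]
\end{lemma}

\begin{proof}
Put $M_1 = C/A^\perp$ and $M_2 = B'^\perp / B^\perp$. For $\phi \in P^\perp$, the map $\delta \phi$ vanishes on $A \otimes B'$. So restricting $\delta \phi$ to $A \otimes B$ defines a $\fg$-equivariant map $P^\perp \to M_1 \otimes M_2$. Its kernel is $([A,B] + P)^\perp$. Let $M$ be its image, which is finite over $H$.

We claim that $M \cap (M_1 \otimes V)$ is finite-dimensional for every finite-dimensional $V \subset M_2$. Embed the $H$-module $M_2$ in $H^r$, with basis $e_1, \ldots, e_r$, and consider the map
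\[ H \otimes M_1^r \to M_1 \otimes H^r, \qquad h \otimes (v_j)_j \mapsto \Delta(h) \sum_j v_j \otimes e_j. \]
It is $H$-linear when $H$ acts on the source through the first factor. Since $\Delta(h) \in 1 \otimes h + H \otimes H_{n-1}$ for $h \in H_n$, it maps $H_n \otimes M_1^r$ bijectively onto $M_1 \otimes H_n^r$ for every $n$. The finite module $M$ lies in the image of $H \otimes E$ for some finite-dimensional $E \subset M_1^r$. If $V \subset H_n^r$, then $M \cap (M_1 \otimes V)$ lies in the image of $H_n \otimes E$. This proves the claim.

Letting $V$ range over the finite-dimensional $\fg_\sigma$-stable subspaces of $M_2$, we see that $M$ is locally finite over $\fg_\sigma$. This is the first assertion.

Write $(M_1)_\sigma = D/A^\perp$. By Lemma~\ref{lem:Degree}, $D$ is a saturated $\fg$-submodule of $C$. Hence $A' = D^\perp$ is an ideal contained in $A$, and $A/A'$ has type $\sigma$. Lemma~\ref{lem:Legs} gives $M \subset (D/A^\perp) \otimes M_2$, so $\delta \phi$ vanishes on $A' \otimes B$ for all $\phi \in P^\perp$. Thus $A' \subset A \cap (P : B)$, and the second assertion follows.
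\end{proof}

A \emph{chief factor} is a quotient $J/J'$ of saturated ideals $J' \subsetneq J$ with no saturated ideal strictly between them.

\begin{lemma}
\label{lem:Chief}
Every chief factor of $L$ has type $\sigma$ for some anchor $\sigma$.
\end{lemma}

\begin{proof}
Place the given factor in a maximal chain $0 = L_0 \subsetneq \cdots \subsetneq L_m = L$ of saturated ideals. We show by downward induction on $i$ that $L_i/L_{i-1}$ has a type.

If $[L, L_i] \subset L_{i-1}$, then $\fl$ acts as zero on $L_{i-1}^\perp / L_i^\perp$, and the type is $0$. Otherwise, let $j$ be minimal with $[L_i, L_j] \not\subset L_{i-1}$. Then $j \geq i$. The ideal $R = (L_{i-1} : L_j)$ is saturated, and it contains $L_{i-1}$ but not $L_i$. Hence $R \cap L_i = L_{i-1}$.

If $j > i$, then $L_j / L_{j-1}$ has a type by induction. Lemma~\ref{lem:Spread}, with $A = L_i$, $P = L_{i-1}$ and $B/B' = L_j/L_{j-1}$, shows that $L_i/L_{i-1}$ has the same type.

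Suppose then that $j = i$. We check that $L/R$ has no nonzero abelian ideal. Assume that $A \supsetneq R$ is an ideal with $[A,A] \subset R$. We may replace $A$ by its saturation, because ideals of the form $(R : B)$ are saturated. As $A \not\subset R$, we have $[A, L_i] \not\subset L_{i-1}$. So the saturated ideal $A \cap L_i$ is strictly larger than $L_{i-1}$, and $L_i \subset A$. But then $[L_i, L_i] \subset R \cap L_i = L_{i-1}$, contrary to $j = i$.

By Theorem~\ref{thm:BDK}, some homomorphism $f : L \to W(\fd) \ltimes \Cur \fa$ vanishes on $R$ but not on $L_i$. Let $\sigma$ be its anchor. By Lemma~\ref{lem:Recoding}, the image of $V_f$ in $M = L_{i-1}^\perp / L_i^\perp$ is a nonzero subspace of $M_\sigma$. Since the factor is chief, the only saturated $\fg$-submodules of $M$ are $0$ and $M$. Lemma~\ref{lem:Degree} now gives $M_\sigma = M$.
\end{proof}

\begin{lemma}
\label{lem:OneType}
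If $L$ is uniform and $Z = 0$, then $L$ has type $\sigma$ for some anchor $\sigma$.
\end{lemma}

\begin{proof}
We may assume $L \neq 0$. By Lemma~\ref{lem:Chief}, some nonzero ideal has a type $\sigma$. Let $U$ be a saturated ideal of type $\sigma$ and of maximal rank. It contains every ideal of type $\sigma$. Put $R = (0 : U)$. We apply Lemma~\ref{lem:Spread} three times, always with $P = 0$.

With $A = L$ and $B/B' = U/0$, it shows that $L/R$ has type $\sigma$. So it suffices to prove that $R$ has type $\sigma$. Suppose not, and let $J \subset R$ be a saturated ideal of minimal rank that does not have type $\sigma$. Choose $J'$ so that $J/J'$ is a chief factor. Then $J'$ has type $\sigma$, so $J' \subset U$ and $[R, J'] = 0$. By Lemma~\ref{lem:Chief}, $J/J'$ has a type $\tau$, and $\tau \neq \sigma$ by the choice of $J$.

With $A = R$ and $B/B' = J/J'$, we find that $[R, J]$ has type $\tau$. The ideal $[R,J] \cap U$ has both types, so it is zero by Lemma~\ref{lem:Degree}. Since $L$ is uniform, $[R, J] = 0$.

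We can therefore take $A = J$ and $B/B' = L/R$. This shows that $J/(J \cap Z) = J$ has type $\sigma$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:FirstOrder}
Every finite torsion-free Lie pseudoalgebra over $H$ embeds in a finite direct sum of copies of $W(\fd) \ltimes \Cur \gl_n$, for some $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Uniform} we may assume that $L$ is uniform. If $Z \neq 0$, then $L$ embeds in some $\Cur \gl_n$ by Theorem~\ref{thm:Current} and the classical theorem of Ado.

Suppose $Z = 0$. By Lemma~\ref{lem:OneType}, there are an anchor $\sigma$ and a finite-dimensional $\fg_\sigma$-stable subspace $V$ with $C = HV$. The map
\[ \theta : \fl \to \fd \oplus \gl(V), \qquad \theta(x) = (\sigma x, \, (x + \sigma x)|_V), \]
depends only on the values of $x$ on finitely many coordinates, so it is continuous. By Lemma~\ref{lem:Recoding}, it defines a homomorphism $f : L \to W(\fd) \ltimes \Cur \gl(V)$.

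Let $a \in \ker f$. For $\mu \in H^*$, define $x_\mu \in \fl$ by $x_\mu(\phi) = \mu(\phi(a))$. Then $\theta(x_\mu) = 0$, so $x_\mu V = 0$. The $x_\mu$ form a $\fd$-stable subspace of $\fl$, so the vectors killed by all of them form an $H$-submodule of $C$. Hence $x_\mu C = 0$ for all $\mu$. This says that $(\delta \phi)(a \otimes b) = 0$ for all $\phi \in C$ and $b \in L$. Thus $a \in Z = 0$.
\end{proof}

\section{On the failure of pointwise recoding}
\label{sec:Failure}

\subsection{Quotients made of vector fields}

We still assume that $K$ is algebraically closed of characteristic zero, and now also that $\fd \neq 0$. The basic non-recodable example in \cite{SaTo19} has a quotient that acts by a shift. In our setting, the corresponding obstruction is a quotient that acts by vector fields, and there is no other.

\begin{proposition}
\label{prop:Obstruction}
The algebra $L$ embeds in a current algebra if and only if every homomorphism $L \to W(\fd)$ is zero.
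\end{proposition}

\begin{proof}
If every such homomorphism is zero, then the embedding of Theorem~\ref{thm:FirstOrder} takes values in $\Cur(\gl_n \oplus \cdots \oplus \gl_n)$.

Conversely, suppose that $L$ embeds in a current algebra. Then $\fin_\fl(C)$ has full rank by Lemma~\ref{lem:Criterion} and is saturated by Lemma~\ref{lem:Degree}, so it equals $C$. A nonzero homomorphism $f : L \to W(\fd)$ would have an anchor $\sigma \neq 0$ with $0 \neq V_f \subset C_\sigma$. This is impossible by the last claim of Lemma~\ref{lem:Degree}.
\end{proof}

\begin{example}
One summand is not always enough in Theorem~\ref{thm:FirstOrder}. If $L$ embeds in $W(\fd) \ltimes \Cur \gl_n$ with anchor $\sigma$, then $C = C_\sigma$ as in the previous proof. So every nonzero homomorphism $L \to W(\fd)$ has anchor $\sigma$. Such a homomorphism is determined by its anchor, so there is at most one. But $W(\fd) \oplus W(\fd)$ has two. \qee
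\end{example}

\subsection{Which hypotheses can be dropped?}

Both hypotheses on $L$ in Theorem~\ref{thm:Ado} are needed. If $ha = 0$ with $h \neq 0$, then $(h \otimes 1)(a * v) = 0$ in every module, and therefore $a * v = 0$. So an algebra with torsion has no faithful module. As for finiteness, Roitman \cite{Ro00} found Lie conformal algebras of infinite rank that embed in no associative conformal algebra.

Theorem~\ref{thm:FirstOrder} does not extend to superalgebras by merely replacing $\gl_n$ with $\gl_{m|n}$. The centerless Neveu--Schwarz conformal superalgebra is simple and has a nonzero odd part, so it has no nonzero homomorphism to $\Vir$. An embedding of the proposed kind would thus take values in a current superalgebra. Its even part $\Vir$ would then embed in a current algebra, contrary to Proposition~\ref{prop:Obstruction}. This suggests allowing vector fields in odd variables as well. Let $\Lambda_k$ be the Grassmann algebra on $k$ generators, and let $W_k$ be the conformal superalgebra of vector fields in one even and $k$ odd variables.

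\begin{question}
Does every finite torsion-free Lie conformal superalgebra embed in a finite direct sum of superalgebras of the form $W_k \ltimes \Cur(\Lambda_k \otimes \gl_{m|n})$?
\end{question}

\end{document}
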